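\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sym}{Sym}

\title[Representing Self-Maps By A Word]{Representability Of Self-Maps By A Single Word Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm can tell whether a semigroup word, evaluated in the self-maps of an infinite set, takes all maps of finite support as values. The problem is undecidable already for words in two letters and for one fixed map which moves two points. Thus Isbell's problem of describing the universal words has no effective solution for maps of finite support. For the unrestricted problem, whose decidability remains open, we determine the universal palindromes and deduce that recognizing universal words is NP-hard.
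\end{abstract}

\maketitle

\section{Background and the results}

Let $X$ be an infinite set, and let $w$ be a non-empty word. We say that $w$ \emph{represents} a map $f:X\to X$ iff one can substitute self-maps of $X$ for the letters of $w$ in such a way that the resulting composite is $f$. A word is \emph{universal} iff it represents every self-map of $X$. For instance, $xyxyx$ is universal, whereas $x^2$ does not represent a transposition. The problem of describing the universal words goes back to Isbell, who found the following sufficient condition.

\begin{thm}[\cite{Isb66}]
If no non-empty proper prefix of $w$ is also a suffix of $w$, then $w$ is universal.
\end{thm}

Further sufficient conditions and special families of words were studied in \cite{McN76}, \cite{ES80} and \cite{HJMP20}; the introduction of the last paper records the general problem as open. For terms with operation symbols of higher arity, universality is undecidable by work of Taylor \cite{Tay81}. Words, however, involve only unary symbols, and as long as the maps to be represented are permutations, they behave as well as one could wish.

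\begin{thm}[\cite{Lyn90}, \cite{DM99}]\label{THM:perm}
A word represents all permutations of $X$ iff it is not a proper power.
\end{thm}

One might hope for a similar criterion at least for the \emph{finitary} maps, i.e., those which move only finitely many points. Our main result is that there is none. Name three elements of $X$ by $0,1,2$, and let $f_0$ be the map which sends $2$ to $1$ and $1$ to $0$, and which fixes all other points.

\begin{thm}\label{THM:main}
Let $X$ be infinite, and let $\K$ be any set of finitary self-maps of $X$ which contains $f_0$. Then it is undecidable whether a given word in two letters represents all maps in $\K$.
\end{thm}

In particular, solvability of the single equation $w(x,y)=f_0$ is undecidable. No simpler right hand side would do. Indeed, a map which moves at most two points is an idempotent, a transposition, or a conjugate of $f_0$. Idempotents are represented by all words, and it follows from Theorem \ref{THM:perm} that a transposition is represented by exactly those words which are not squares.

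Theorem \ref{THM:main} does not say that universality itself is undecidable, and we have to leave that question open: the words we construct never represent an injection which misses exactly one point. For universality we obtain a weaker lower bound, as a consequence of a complete answer for palindromes.

\begin{thm}\label{THM:pal}
The following are equivalent for a palindrome $w$.
\begin{enumerate}
\item $w$ is universal.
\item $w$ represents some injection which misses exactly one point.
\item The letters of $w$ can be given weights in $\{-1,0,1\}$ so that every prefix of $w$ has total weight $0$ or $1$, and $w$ has total weight $1$.
\end{enumerate}
The set of universal palindromes is NP-complete. Hence the set of universal words is NP-hard, and it remains so over two letters.
\end{thm}

The proof of Theorem \ref{THM:main} has two parts. In Section \ref{SEC:perm} we find a word $R$ for which one cannot decide whether two given finite partial injections extend to permutations satisfying $R=\id$. This is a membership problem in a one-relator group, and we need its undecidability in a form which tolerates a bounded number of points moved by $R$. Submonoid membership in one-relator groups was shown to be undecidable in \cite{Gra20}, and for positive relators in \cite{FGN23}. Closer to our argument is Kazachkov's work on right-angled Artin groups \cite{Kaz26}, where counter machines are also encoded by pairs of arithmetic progressions, and where an additional commuting element is used to pass to subgroup membership. In Section \ref{SEC:words} we build the two partial injections into a word, by following the one point which its prefixes miss. This way of extracting subgroups from a word was used for finite automata in \cite{ACV03}.

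\subsection{Notation}
Maps and partial maps act on the right, so $fg$ means first $f$, then $g$. Once maps have been assigned to the letters, we use the same symbol for a word and for its value. A map \emph{misses} the points outside its range. We write $\N$ for the non-negative integers and $\Sym(V)$ for the symmetric group on $V$.

We reduce alphabets to two letters by the theorem of Banach \cite{Ban35} (see also \cite{HJMP20}) that the words $xyx^{i+1}y^2$, $i\geq 1$, can simultaneously take any prescribed self-maps of $X$ as values. It implies that replacing the $i$-th letter of the alphabet by $xyx^{i+1}y^2$ does not change the set of maps which a word represents.

\section{Palindromes: The proof of Theorem \ref{THM:pal}}

Call a self-map of $X$ a \emph{near-bijection} iff it restricts to a bijection between two cofinite sets $A$ and $B$. Its \emph{index} $|X\sm B|-|X\sm A|$ does not depend on $A$ and $B$, and is additive under composition. The next lemma is a simple case of Adian's overlap argument \cite{Adi66}.

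\begin{lem}\label{LEM:peel}
If the value of a palindrome is a permutation, then so are the values of all its letters. The same holds for near-bijections.
\end{lem}
\begin{proof}
If $xvx$ is a permutation, then $x$ is injective and surjective, and so $v$ is a permutation too. If $xvx$ is a near-bijection, then $x$ is injective on a cofinite set and has cofinite range. Hence $x$ is a near-bijection, and cancelling it on suitable cofinite sets we see that $v$ is one. Now use induction on the length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:pal}]
Clearly (1) implies (2). Assume (2). By Lemma \ref{LEM:peel} all letters are near-bijections, and we take their indices as weights. Every prefix of $w$ is injective, so its weight is at least $0$. Every suffix misses at most one point, so its weight is at most $1$. A prefix and a suffix of equal length have the same weight, and $w$ has weight $1$. This gives (3).

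Assume (3), and let $f:X\to X$. Choose $f^*$ with $ff^*f=f$, and substitute $f$, $\id$ and $f^*$ for the letters of weight $1$, $0$ and $-1$, respectively. The non-zero weights alternate, beginning and ending with $1$. So $w$ takes the value $ff^*f\cdots f^*f=f$, which proves (1).

Condition (3) is in NP. For hardness we use the following NP-complete problem \cite{Sch78}: given some triples of variables, is there a set of variables which contains exactly one member of each triple? Let $B_1,\ldots,B_k$ list a word $xyz$ for every triple $\{x,y,z\}$, and a word $xx'$ for every variable $x$, where $x'$ is a new letter. With one more letter $c$, and writing $B^{\mathrm r}$ for the reversal of $B$, set
$$
w=cB_1\,cB_2\cdots cB_k\;c\;B_k^{\mathrm r}c\cdots B_2^{\mathrm r}c\,B_1^{\mathrm r}c .
$$
If weights as in (3) exist, then $c$ has weight $1$. Hence the running total is $1$ before and $0$ after each $B_i$. The words $xx'$ then show that every variable has weight $0$ or $-1$, and the words $xyz$ show that every triple has exactly one member of weight $-1$. Conversely, given a solution, we assign $1$ to $c$, assign $(-1,0)$ to $(x,x')$ if $x$ belongs to the solution, and assign $(0,-1)$ otherwise. Then (3) holds. Finally, Banach's substitution can be carried out in polynomial time.
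\end{proof}

\section{Permutations: An undecidable extension problem}\label{SEC:perm}

In the free group on two letters $Y,Q$, set
$$
z=Q^3Y^2,\quad u=z^3,\quad s=uY^2,\quad g=Q^3,\quad t'=Y^3,\quad t=gt'g\inv=zt'z\inv ,
$$
and let $R=Y^7s^5Y^{-4}$. After cancellation, $R$ is the semigroup word
$$
R(Y,Q)=Y^7\,Z\,(Y^4Z)^4,\qquad\text{where } Z=Q^3Y^2Q^3Y^2Q^3 .
$$
It begins with $Y$, ends with $Q$, and has $45$ occurrences of $Q$.

\begin{defn}
A \emph{pattern} is a finite non-empty set $P$ with two partial injections $Y,Q$ from $P$ to $P$. It is \emph{extendable} iff $Y$ and $Q$ extend to permutations of a countably infinite superset of $P$ which satisfy $R=\id$. It is \emph{approximable} iff there are permutations $\hat Y,\hat Q$ of some set, and pairwise disjoint subsets $F_p$ ($p\in P$) of that set with one or two elements each, such that
\begin{itemize}
\item $R(\hat Y,\hat Q)$ moves at most $47$ points, and
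\item $F_p\hat Y=F_{pY}$ for all $p\in\dom Y$, and $F_p\hat Q=F_{pQ}$ for all $p\in\dom Q$.
\end{itemize}
\end{defn}

We will encode computations by piecewise affine maps, as in \cite{Con72}.

\begin{defn}
Let $\Lambda$ be a finite set, whose elements we call \emph{lines}, with positive integers $\alpha_L,\beta_L$ for each $L\in\Lambda$. Define permutations of $\Lambda\times\Z$ by
$$
(L,n)u_0=(L,n+1),\quad (L,n)t_0=(L,n+\alpha_L),\quad (L,n)t_0'=(L,n+\beta_L).
$$
An \emph{affine system} consists of these data, a partial injection $g_0$ of $\Lambda\times\Z$, and points $v,v'\in\Lambda\times\N$, such that
$$
t_0g_0=g_0t_0',\qquad (\Lambda\times\N)g_0\subseteq\Lambda\times\N,\qquad v\notin\ran g_0,\qquad v'\notin\dom g_0 .
$$
The system \emph{halts} iff $vg_0^n=v'$ for some $n\geq 0$.
\end{defn}

Observe that $g_0$ is determined by its restriction to the finitely many points $(L,n)$ with $0\leq n<\alpha_L$.

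\begin{lem}\label{LEM:halting}
It is undecidable whether an affine system halts.
\end{lem}
\begin{proof}
A two-counter machine has finitely many instructions. Each leads from one state to another, and either increments a counter, decrements a positive counter, or tests that a counter is zero or that it is positive. The machine is deterministic and reversible iff any two distinct instructions which leave the same state, or which enter the same state, are the two opposite tests of one counter. Morita \cite{Mor96} proved that such machines can simulate all Turing machines. So it is undecidable whether such a machine, started in a given configuration, reaches a given final state. We may assume that no instruction leaves the final state.

Encode the configuration with state $p$ and counters $c_1,c_2$ at time $j$ by the pair $(p,2^{c_1}3^{c_2}5^j)$. Then every instruction becomes a finite set of rules
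$$
(p,r+ai)\mapsto(p',r'+bi)\quad(i\in\Z),\qquad\text{with } 0\leq r<a,\ 0\leq r'<b .
$$
The domains of the rules are pairwise disjoint, and so are their ranges. The code $v$ of the initial configuration is in no range, since its second coordinate is prime to $5$. Following \cite{Ben73}, add a disjoint copy of the states on which all rules are reversed, and one rule which sends $(p,i)$ to its copy for the final state $p$ and all $i\in\Z$. The copy $v'$ of $v$ is in no domain, and the rules lead from $v$ to $v'$ iff the machine reaches its final state.

Now let $m$ be a common multiple of all the numbers $a$ and $b$. Make every state a line with $\alpha=\beta=m$. For every rule take a further line $L$ with $\alpha_L=m/b$ and $\beta_L=m/a$, and let $g_0$ send $(p,r+ai)$ to $(L,i)$, and $(L,i)$ to $(p',r'+bi)$. This is an affine system, and it halts iff the machine reaches its final state.
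\end{proof}

\begin{lem}\label{LEM:cube}
Let $\pi$ be a permutation of a set $\Omega$, let $A,B\subseteq\Omega$ be disjoint unions of orbits of $\pi$, and let $\varphi:A\to B$ be a bijection which commutes with $\pi$. Then the permutation induced by $\pi$ on three disjoint copies of $\Omega$ has a cube root which extends $\varphi$ on the first copy.
\end{lem}
\begin{proof}
Given three disjoint unions of orbits $C,C',C''$ and bijections $C\to C'\to C''$ commuting with $\pi$, define $C''\to C$ so that the composite of the three maps is $\pi$. This yields a cube root on $C\cup C'\cup C''$. Denoting the copies by subscripts, apply this to $(A_1,B_1,A_2)$, to $(A_3,B_2,B_3)$, and to the three copies of $\Omega\sm(A\cup B)$.
\end{proof}

\begin{lem}\label{LEM:realize}
Let $u_0,t_0,t_0',g_0$ be permutations of a countably infinite set $\Delta$ such that $u_0$ commutes with $t_0$ and $t_0'$, and $t_0g_0=g_0t_0'$. Let $v,v',o,o'$ lie in four distinct infinite orbits of $g_0$. Then there are permutations $Y,Q$ of a countable superset of $\Delta$ such that $R=\id$, $vQ=o$, $v'Q=o'$, and the words $u,t,t',g$ act on $\Delta$ as $u_0,t_0,t_0',g_0$.
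\end{lem}
\begin{proof}
Let $H$ be the centralizer of $t_0'$ in $\Sym(\Delta)$. It contains $u_0$ and $u_1=g_0\inv u_0g_0$. On $\Delta\times\{0,\ldots,14\}$ define $Y$ by
$$
(x,i)Y=\begin{cases}(xt_0',\,i-2),& i\equiv 2\pmod 3\\ (x,\,i+1),&\text{otherwise.}\end{cases}
$$
Let $\gamma$ be the permutation $(0\;2\;1\;3\;4)(5\;6\;7\;8\;9)(10\;11\;12\;13\;14)$, and define $(x,i)s=(xh_i,i\gamma)$. Here $h_0=u_0$ and $h_2=u_1t_0'$, and the remaining $h_i\in H$ are chosen so that the product along each cycle of $\gamma$ is $(t_0')\inv$. As $t_0'$ is central in $H$, this condition does not depend on where one enters the cycle. Hence $Y^3s^5=\id$. The permutation $u=sY^{-2}$ satisfies
$$
(x,0)u=(xu_0,0),\qquad (x,2)u=(xu_1,2),
$$
so it commutes with the bijection $(x,0)\mapsto(xg_0,2)$.

Pass to three copies of the whole structure. By Lemma \ref{LEM:cube}, $u$ has a cube root $z$ which extends this bijection on the first copy. Identify $\Delta$ with $\Delta\times\{0\}$ in the first copy. Then $u$, $Y^3$ and $g=zY^{-2}$ act on $\Delta$ as $u_0$, $t_0'$ and $g_0$.

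Pass to three copies once more. By the same lemma, $g$ has a cube root $Q$ with $vQ=o$ and $v'Q=o'$. Now $z=Q^3Y^2$, $u=z^3$ and $s=uY^2$, so these permutations are the values of the words of the same names, and $R=\id$.
\end{proof}

\begin{prop}\label{PROP:patterns}
From an affine system one can compute a finite list of patterns with the following properties. If the system does not halt, then some pattern on the list is extendable. If it halts, then no pattern on the list is approximable.
\end{prop}
\begin{proof}
Add two lines $K_1,K_2$ to $\Lambda$, with $\alpha_{K_j}=\beta_{K_j}=j$, and let $g_0$ agree with $u_0$ on them. Set $o=(K_1,0)$ and $o'=(K_2,0)$. Choose an integer $M$ larger than all $\alpha_L$, and put
$$
I=\{M^j:0\leq j\leq 376\},\qquad N=2M^{377}.
$$
We consider the following conditions on points $x_{\lambda,L}$, where $\lambda\in I$ and $L\in\Lambda$. For $p=(L,n)\in\Lambda\times\N$ we abbreviate $x_{\lambda,L}u^n$ by $x_{\lambda,p}$.
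\begin{enumerate}
\item $x_{\lambda,L}t=x_{\lambda,L}u^{\lambda\alpha_L}$ and $x_{\lambda,L}t'=x_{\lambda,L}u^{\lambda\beta_L}$.
\item $x_{\lambda,p}g=x_{\lambda,pg_0}$ for all $p=(L,n)\in\dom g_0$ with $0\leq n<\lambda\alpha_L$.
\item $x_{\lambda,v}Q=x_{\lambda,o}$ and $x_{\lambda,v'}Q=x_{\lambda,o'}$.
\item The points $x_{\lambda,L}u^n$, for $\lambda\in I$, $L\in\Lambda$ and $0\leq n\leq N$, are pairwise distinct.
\end{enumerate}
When these finitely many expressions are evaluated letter by letter, the number of points visited has a computable bound. We list, up to isomorphism, all patterns of at most that size which contain points $x_{\lambda,L}$ for which all the expressions are defined and (1)--(4) hold.

Assume that the system does not halt. The domain of $g_0$ is a union of $t_0$-orbits, and its range is a union of $t_0'$-orbits. For each $t_0$-orbit $O$ outside the domain, add lines $O_1,O_2,\ldots$ with $\alpha=\beta=1$, and extend $g_0$ by bijections $O\to O_1\times\Z\to O_2\times\Z\to\cdots$ which respect $t_0g_0=g_0t_0'$. In the same way, attach a backward infinite sequence of new lines to each $t_0'$-orbit outside the range. Now $g_0$ is a permutation. The backward orbit of $v$ and the forward orbit of $v'$ run through the new lines and never return. Since the system does not halt, $v,v',o,o'$ therefore lie in four distinct infinite orbits. For each $\lambda\in I$ apply Lemma \ref{LEM:realize} to $u_0,t_0^\lambda,(t_0')^\lambda,g_0$, and let $x_{\lambda,L}$ be the point $(L,0)$ of the resulting set. In the disjoint union of these sets, $R=\id$ and (1)--(4) hold. The visited points form an extendable pattern from our list.

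Assume now that the system halts, and that a pattern on the list is approximable. We evaluate all words at $\hat Y,\hat Q$. The sets $A_{\lambda,L}=F_{x_{\lambda,L}}$ then satisfy (1)--(3), and the sets in (4) are pairwise disjoint.

Call a point $x$ \emph{bad} iff $xtu\neq xut$ or $xt'u\neq xut'$. The permutation $\rho=t's^5$ is conjugate to $R$, and
$$
t'u(t')\inv u\inv=t's(t')\inv s\inv=\rho s\rho\inv s\inv
$$
moves at most $94$ points. Conjugating by $z$, we see that the same is true of $tut\inv u\inv$. So there are at most $188$ bad points. We say that a bad point $x$ \emph{spoils $\lambda$ at $n$} iff for some $L$ we have $x\in A_{\lambda,L}u^n$, and $n\geq 0$ is minimal such that $A_{\lambda,L}u^n$ contains a bad point.

We claim that $x$ spoils at most two elements of $I$. By (4), it spoils at most one at some $n\leq N$. Suppose that it spoils $\lambda$ at $n>N$, and write $A=A_{\lambda,L}$ and $\alpha=\lambda\alpha_L$. Induction starting from (1) gives $Au^mt=Au^{m+\alpha}$ for $0\leq m\leq n$. Thus $\pi=tu^{-\alpha}$ permutes $Au^{n-N}$. This set has at most two elements, so its element $y=xu^{-N}$ is fixed by $\pi^2$. Because $\alpha\leq N$, none of the points $y\pi u^i$ with $0\leq i<\alpha$ is bad. Hence
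$$
yt^2=y\pi u^\alpha t=y\pi tu^\alpha=y\pi^2u^{2\alpha}=yu^{2\alpha}.
$$
If $x$ also spoils $\lambda'\neq\lambda$ at some $n'>N$, then likewise $yt^2=yu^{2\alpha'}$ with $\alpha'=\lambda'\alpha_{L'}$. By the choice of $M$ and $N$, the number $k=2|\alpha-\alpha'|$ satisfies $1\leq k\leq N$. But $u^k$ fixes the $u$-orbit of $y$ pointwise, and this orbit meets $A$. So $A$ meets $Au^k$, contrary to (4). This proves the claim.

As $|I|>2\cdot 188$, some $\lambda\in I$ is not spoiled. For $p=(L,n)\in\Lambda\times\N$ write $A(p)=A_{\lambda,L}u^n$. None of these sets contains a bad point. So (1) yields $A(p)t=A(pt_0^\lambda)$ and $A(p)t'=A(p(t_0')^\lambda)$ for all such $p$. Together with (2) and $tg=gt'$, this gives $A(p)g=A(pg_0)$ whenever $pg_0$ is defined. Therefore $A(v)g^n=A(v')$ for some $n\geq 0$. Since $g$ commutes with $\hat Q$, it follows from (3) that $A(o)g^n=A(o')$, that is, $A(K_1,n)=A(K_2,0)$. Applying $t$ to both sides, we get $A(o')u^\lambda=A(o')u^{2\lambda}$, which contradicts (4).
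\end{proof}

\section{Finitary maps: The proof of Theorem \ref{THM:main}}\label{SEC:words}

Fix a pattern $P$. We are going to construct a word $w_P$ which represents all finitary maps if $P$ is extendable, and which represents $f_0$ only if $P$ is approximable.

Let $V$ be the disjoint union of $P$, a set $C$ with $2|P|+3$ elements, and one more point $h$. Our letters are $y,\bar y,q,\bar q,b,\bar b$, and one letter $[\sigma]$ for each $\sigma\in\Sym(V)$. We let them act on $V$ by partial injections, as follows.
\begin{itemize}
\item $[\sigma]$ acts as $\sigma$.
\item $y$ and $q$ act on $P$ as $Y$ and $Q$, fix $C$ pointwise, and are undefined at $h$.
\item $b$ fixes $V\sm\{h\}$ pointwise and is undefined at $h$.
\item $\bar y,\bar q,\bar b$ act as the inverses of $y,q,b$.
\end{itemize}
The \emph{formal inverse} $\bar\ell$ of a word $\ell$ is obtained by reversing $\ell$, interchanging each of $y,q,b$ with its barred version, and replacing $[\sigma]$ by $[\sigma\inv]$. Put
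$$
a=\bar bb,\qquad \theta=b\bar b,\qquad \A=\{y,\bar y,q,\bar q,\theta\}\cup\{[\sigma]:\sigma\in\Sym(V)\}.
$$

\begin{defn}
A \emph{loop} is a product of at most three members of $\A$ which, acting on $V$, fixes $h$; the empty word is allowed. An \emph{exchange} is a word $[\tau]\,b\,[\sigma]\,\bar b\,[\rho]$ with $h\tau\neq h$ and $h\tau\sigma=h\sigma\rho=h$. A \emph{test} is a product of at most four factors, each a loop or an exchange, whose action is defined on all of $P$.
\end{defn}

No loop or exchange sends a point of $V\sm\{h\}$ to $h$. So $h\notin P\ell$ for every test $\ell$.

Let $D$ be the product, in some order, of the words $y\bar y$, $q\bar q$, $\theta$, and $[\sigma][\sigma\inv]$ for all $\sigma\in\Sym(V)$. Regard $D$ as a word over $\A$, with $\theta$ as a single symbol, and let $D'$ be its reversal. Choose an involution $\iota\in\Sym(V)$ with $P\iota\subseteq C$. Then $E=[\iota]DD'[\iota]$ is a palindrome over $\A$ in which all members of $\A$ occur. We define
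$$
Y_P=E^2y,\qquad Q_P=q\,a\,\Bigl(\prod_{\ell\text{ a test}}\ell\,a\,\bar\ell\,a\Bigr)E^2,\qquad w_P=R(Y_P,Q_P),
$$
where the tests are taken in any order. This word is computable from $P$. In the action on $V$, the words $a$, $E$ and $\ell a\bar\ell a$ fix $P$ pointwise. Therefore
\begin{equation}\label{EQ:extend}
pY_P=pY\ \text{ for } p\in\dom Y,\qquad pQ_P=pQ\ \text{ for } p\in\dom Q .\tag{$*$}
\end{equation}
Observe also that $w_P$ begins with $G\bar b$, where $G=Y_P^7q$ is a product of members of $\A$, and that $w_P$ ends with $bE^2$.

\begin{lem}\label{LEM:chain}
Let $P$ be extendable and $k\geq 1$. Let $f$ be a partial injection of a countably infinite set which consists of one chain $x_1\mapsto\cdots\mapsto x_k$, with $x_kf$ undefined, and of fixed points otherwise. Then one can assign partial injections to the letters so that $w_P=f$, all letters other than $\bar b$ are total, $G$ is total, and $\bar b$ is undefined exactly at $x_kG$.
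\end{lem}
\begin{proof}
Let $\Omega\supseteq P$ witness extendability. We work on the disjoint union $\Omega'$ of $\Omega$, $C$ and $\Z/k\Z$, and identify $h$ with $0\in\Z/k\Z$. Let $y,q$ act on $\Omega$ as the given permutations and on $C$ as the identity. On $\Z/k\Z$ set $iy=-1-i$ and $iq=-i$. Let $[\sigma]$ act on $V$ as $\sigma$ and fix all other points. Choose distinct points $h_1,h_2,\ldots$ in $\Omega\sm P$, and let $b$ act by $h\mapsto h_1\mapsto h_2\mapsto\cdots$ and fix all other points. The barred letters act as the inverses. This assignment extends the action on $V$. Moreover, $\theta=E=\id$, and $a$ is the identity map of $\Omega'\sm\{h\}$.

A loop is now a permutation which fixes $h$. An exchange $[\tau]b[\sigma]\bar b[\rho]$ also permutes $\Omega'\sm\{h\}$: its five letters take this set bijectively onto the complements of
$$
\{h\tau\},\quad\{h\tau,h\},\quad\{h,h\sigma\},\quad\{h\sigma\},\quad\{h\},
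$$
one after the other. Hence $a\ell a\bar\ell a=a$ for every test $\ell$, and so $Y_P=y$ and $Q_P=qa$. It follows that $w_P$ is the identity on $\Omega\cup C$. On $\Z/k\Z$ we have $y^2=\id$ and $(qa)^2=a$, so that $w_P=yqa$ there. This map is the chain $0\mapsto 1\mapsto\cdots\mapsto k-1$. Finally, $G=y^7q$ sends $k-1$ to $h$.
\end{proof}

\begin{prop}\label{PROP:positive}
If $P$ is extendable, then $w_P$ represents every finitary map.
\end{prop}
\begin{proof}
Let $f$ be finitary, and let $f'$ be its restriction to a transversal of its kernel. Then $f'$ is a partial injection which fixes all but finitely many points. So it consists of finite cycles and of finitely many finite chains, possibly of length one. Give each chain its own countably infinite set of fixed points, and apply Lemma \ref{LEM:chain} on the union of the two. On the rest of $X$, the map $f'$ is a permutation. There we choose $y,q$ with $y^2=q^2=\id$ and $yq=f'$, set $\bar y=y$ and $\bar q=q$, and let all other letters be the identity; this gives $w_P=R(y,q)=yq$. Altogether $w_P=f'$.

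The only values still undefined are those of $\bar b$ at the points $xG$ with $x\notin\dom f'$. For such an $x$, let $x^*\in\dom f'$ satisfy $x^*f=xf$, and define $(xG)\bar b=x^*G\bar b$. Now all letters are total, and $xw_P=x^*w_P=xf$. Hence $w_P=f$.
\end{proof}

For the converse, we assume in the next three lemmas that self-maps of $X$ have been assigned to the letters so that $w_P=f_0$. Words thus act both on $X$ and on $V$; which action is meant is determined by the point they are applied to.

\begin{lem}\label{LEM:letters}
All members of $\A$ are permutations of $X$. The map $b$ is injective and misses exactly one point $d$. The map $\bar b$ is surjective, and its only non-trivial kernel class is a two-element set $S=\{d,d'\}$. Some product of members of $\A$ sends $d$ to a point outside $S$.
\end{lem}
\begin{proof}
The word $w_P$ begins and ends with $E^2$. So $E$ and $E^2$ miss no point other than $2$, and identify no two points other than $0$ and $1$. If $E$ missed $2$, then $E^2$ would also miss the point $2E\neq 2$, whose only preimage under $E$ is $2$. So $E$ is surjective. If $0E=1E$, choose $x_0,x_1$ with $x_0E=0$ and $x_1E=1$. They are identified by $E^2$, so they are $0$ and $1$ in some order, and we get the contradiction $x_0E=x_1E$. Hence $E$ is a permutation, and by Lemma \ref{LEM:peel} so are all members of $\A$.

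In particular $b\bar b$ is a permutation. So $b$ is injective, $\bar b$ is surjective, and the range of $b$ is a transversal of the kernel of $\bar b$. Neither map is a permutation, as otherwise $w_P$ would be one. Since $w_P$ begins with $G\bar b$, the only non-trivial kernel class of $\bar b$ is $S=\{0,1\}G$. Thus $b$ misses exactly one point $d$, and $d\in S$. Since $w_P$ ends with $bE^2$, we have $dE^2=2$, and therefore $dE^2G\notin S$.
\end{proof}

\begin{lem}\label{LEM:holes}
The map $Q_P$ identifies exactly one pair of points and misses exactly one point. For every test $\ell$, the map $b\ell$ misses exactly one point $d(\ell)$, and $d(\ell)\in S$. Moreover, the following hold whenever $\ell$ and $\ell m$ are tests.
\begin{enumerate}
\item If $m$ is a loop, then $d(\ell m)=d(\ell)m$.
\item If $m=[\tau]b[\sigma]\bar b[\rho]$ is an exchange and $d[\sigma]\notin S$, then $d(\ell)[\tau]b[\sigma]\in S$ and $d(\ell m)=d[\sigma]\bar b[\rho]$.
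\end{enumerate}
\end{lem}
\begin{proof}
Suppose that a word is injective, and read it from left to right. Each $b$ increases the number of missed points by one. Before each $\bar b$ some point of $S$ has to be missed, and $\bar b$ decreases the number by one. The other letters do not change it. So the number of points missed by the word is its number of letters $b$ minus its number of letters $\bar b$.

Write $w_P=G\bar b\,U$. The map $G\bar b$ is surjective and has the same kernel as $f_0$, so $U$ is injective. Now $U$ begins with the product of the words $(b\ell\bar b)(b\bar\ell\,\bar b)$ over all tests $\ell$. Going through the bracketed factors from left to right, we see that each is injective, because its predecessors are surjective, and hence is a permutation by the count above. Consequently $Q_P$ is the composite of $q\bar b$, a permutation, and $bE^2$, which proves the first statement. Also, $b\ell$ misses exactly one point, and this point is in $S$ since $b\ell\bar b$ is injective.

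Statement (1) holds because $m$ is a permutation. In (2), the word $b\ell[\tau]b[\sigma]$ misses exactly the two points $d(\ell)[\tau]b[\sigma]$ and $d[\sigma]$. One of them lies in $S$, necessarily the first. After applying $\bar b$, the only missed point is $d[\sigma]\bar b$.
\end{proof}

\begin{lem}\label{LEM:copy}
There are pairwise disjoint sets $F_v\subseteq X$ \textup{(}$v\in V$\textup{)} with one or two elements each, such that $F_vx=F_{vx}$ for every letter $x$ and every $v\in V$ at which $x$ is defined.
\end{lem}
\begin{proof}
Let $F$ be the set of all points $d(\ell)$, where $\ell$ is a test consisting of a single loop or exchange. The empty loop shows that $d\in F$, so $F=\{d\}$ or $F=S$.

We first show that every element of $F$ equals $d(\ell_0)$ for a test $\ell_0$ which has at most three factors and satisfies $P\ell_0=P$. For $d$, take the empty word. Suppose that $d'=d(\ell)$, where $\ell$ has one factor. Since $|V\sm\{h\}|\geq 3|P|$, there is a product $\kappa$ of disjoint $3$-cycles which fixes $h$ and satisfies $P\ell\kappa^2=P$. Both $[\kappa]$ and $\ell[\kappa]$ are tests, so $[\kappa]$ permutes $S$ by Lemma \ref{LEM:holes}. Hence $\ell_0=\ell[\kappa][\kappa]$ is as required.

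It follows that $Fm=F$ for every loop $m$ which is defined on $P$. Indeed, for $F=\{d\}$ this holds by the definition of $F$, and for $F=S$ it holds because the words $\ell_0m$ are tests.

For $v\in V$, choose $\tau,\rho\in\Sym(V)$ with $h\tau=v$ and $v\rho=h$. Then $[\tau][\rho]$ is a loop, so we may put
$$
F_v=F[\tau]=F[\rho]\inv ,
$$
where $[\rho]\inv$ is the inverse permutation on $X$. This equality shows that $F_v$ depends on neither choice, and $F_h=F$. Let $x\in\A$ be defined at $v$. As $x$ is defined on $C$, we can choose $\tau$ with $h\tau=v$ such that $x$ is defined on $P\tau$. If $vx\rho=h$, then $[\tau]x[\rho]$ is a loop defined on $P$. Therefore
\begin{equation}\label{EQ:equiv}
F_vx=F_{vx}\qquad\text{whenever $x\in\A$ is defined at $v$.}\tag{$**$}
\end{equation}

Using the letters $[\sigma]$, we see that $|F_v\cap F_w|$ is the same for all $v\neq w$. The sets $F_v$ are not all equal, for otherwise every member of $\A$ would preserve $F$, contrary to the last statement of Lemma \ref{LEM:letters}. So either they are pairwise disjoint, or they are two-element sets any two of which meet in exactly one point. In the latter situation they have a common point $e$, since $|V|\geq 4$. By \eqref{EQ:equiv}, $e$ is fixed by all members of $\A$, so $e\neq d$ by Lemma \ref{LEM:letters}.

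Next we prove that $F_vb=F_v$ for all $v\neq h$. Given $v\neq h$ and any $\sigma$ with $v\sigma=h$, choose $\tau$ with $h\tau=v$ and $h\notin P\tau$, and $\rho$ with $h\sigma\rho=h$. Then the exchange $m=[\tau]b[\sigma]\bar b[\rho]$ is defined on $P$. Applying Lemma \ref{LEM:holes}(2) to the tests $\ell_0m$, we obtain:
\begin{equation}\label{EQ:exchange}
\text{if } d[\sigma]\notin S,\quad\text{then}\quad F_vb[\sigma]\subseteq S\ \text{ and }\ d[\sigma]\bar b\in F_{h\sigma}.\tag{$*{*}*$}
\end{equation}

\noindent\textbf{Case 1.} $F=S$. The point $d[\sigma]$ lies in $F_{h\sigma}$, where $h\sigma\neq h$, and it is different from the common point $e$ if there is one. So $d[\sigma]\notin S$. Hence $F_vb\subseteq S[\sigma]\inv=F_v$, and equality holds because $b$ is injective.

\noindent\textbf{Case 2.} $F=\{d\}$. Write $F_v=\{d_v\}$. Let $w\neq h$ be such that $d_w\neq d'$, and use \eqref{EQ:exchange} with a permutation $\sigma$ satisfying $h\sigma=w$. We get $d_w\bar b=d_w$. Also $d_wb\bar b=d_w$ by \eqref{EQ:equiv}. As $d_w\notin S$, it follows that $d_wb=d_w$. There remains at most one $v\neq h$, namely one with $d_v=d'$. For it, choose $\sigma$ with $v\sigma=h$ and $h\sigma\neq v$. Then \eqref{EQ:exchange} gives $d_vb[\sigma]\in\{d_h,d_v\}$. That is, $d_vb\in\{d_v,d_w\}$, where $w=v\sigma\inv\notin\{h,v\}$. Since $b$ is injective and fixes $d_w$, we conclude that $d_vb=d_v$.

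In both cases we also obtain $F_v\bar b=F_v\theta=F_v$ for $v\neq h$. So the required equations hold for all letters. If the $F_v$ have a common point $e$, then $e$ is fixed by $b$ and hence by $\bar b$, and we simply remove it from all the sets.
\end{proof}

\begin{prop}\label{PROP:negative}
If $w_P$ represents $f_0$, then $P$ is approximable.
\end{prop}
\begin{proof}
Take the sets $F_p$, $p\in P$, from Lemma \ref{LEM:copy}. By \eqref{EQ:extend}, we have $F_pY_P=F_{pY}$ for $p\in\dom Y$ and $F_pQ_P=F_{pQ}$ for $p\in\dom Q$. The map $\hat Y=Y_P$ is a permutation by Lemma \ref{LEM:letters}. The sets $F_p$ all have the same size, since the permutations $[\sigma]$ map them onto each other. Hence $Q_P$ is injective on the union of the $F_p$ with $p\in\dom Q$, and one of the two points identified by $Q_P$, say $c$, lies outside this union. Let $\hat Q$ agree with $Q_P$ except that it sends $c$ to the point missed by $Q_P$. Then $\hat Q$ is a permutation with $F_p\hat Q=F_{pQ}$ for all $p\in\dom Q$.

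Suppose that $R(\hat Y,\hat Q)$ differs from $R(Y_P,Q_P)=f_0$ at a point $x$. Then for one of the $45$ occurrences of $Q$ in $R$, the preceding prefix, evaluated at $\hat Y,\hat Q$, sends $x$ to $c$. There are at most $45$ such points $x$, and $f_0$ moves two points. So $R(\hat Y,\hat Q)$ moves at most $47$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Given an affine system, compute the patterns $P$ of Proposition \ref{PROP:patterns} and the words $w_P$, and rewrite these words in two letters by Banach's substitution. If the system does not halt, then by Proposition \ref{PROP:positive} one of these finitely many words represents all finitary maps, and in particular all maps in $\K$. If it halts, then by Proposition \ref{PROP:negative} none of them represents $f_0\in\K$. An algorithm for the problem in the theorem would therefore decide whether an affine system halts, contradicting Lemma \ref{LEM:halting}.
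\end{proof}

\end{document}
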